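\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pub}{\mathsf{Pub}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\hash}{\mathit{hash}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\aenc}[2]{\{\!|#1|\!\}_{#2}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\age}{\mathsf{age}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}
\newcommand{\Walk}{\mathsf{Walk}}

\title{Solving the simulation problem for security protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

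\begin{document}
\maketitle

\begin{abstract}
A protocol implements an ideal service if some simulator, with access only to the service, can reproduce everything that the intruder sees. This idea underlies universal composability and zero knowledge, and it justifies replacing cryptography by ideal devices such as assertions. For finitely many sessions in the Dolev-Yao model, one can decide whether a protocol leaks a secret, and whether a \emph{given} simulator is correct. We consider the question of whether a simulator \emph{exists}. We show that this ``simulation problem'' is decidable, and \Tower-complete, for deterministic protocols and services that use pairing, hashing, and symmetric and asymmetric encryption with compound keys. No bound is placed on the size of messages or on the simulator. Whenever a simulator exists, we can compute one that runs in polynomial time. If signatures are added, the problem becomes undecidable.
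\end{abstract}

\section{Introduction}

\subsection{Symbolic analysis against ideal services}
In the Dolev-Yao model~\cite{DY83}, messages are terms, and the network belongs to an intruder who computes on them by fixed rules. Most of the algorithmic theory of this model checks one property at a time, such as the secrecy of a nonce or the anonymity of a voter. Cryptographers often ask for more~\cite{Can01,PW01}. They describe an \emph{ideal service} (or \emph{functionality}) run by a trusted party. They then demand a \emph{simulator} which relies on this service alone, and yet produces traffic that looks like that of the real protocol. Any attack on the protocol thereby becomes an attack on the service, whichever property it is aimed at.

\begin{example}\label{ex:channel}
Alice and Bob share a key $k$. On the left is a protocol for sending a message, and on the right is an ideal service $F$ with its simulator $S$.
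\[
\begin{array}{r@{\;:\;}l@{\qquad}|@{\qquad}r@{\;:\;}l}
\text{user}\to A & m & \text{user}\to F & m\\
A\to\text{network} & \{m\}_k & F\to S & \mathsf{sent}\\
\text{network}\to B & \{y\}_k & S\to F & \mathsf{deliver}\\
B\to\text{user} & y & F\to\text{user} & m
\end{array}
\]
The users and the network are both controlled by an \emph{environment} $Z$. A correct simulator puts a fresh name on the network in place of the ciphertext, and says $\mathsf{deliver}$ if this name comes back.

Now add a last step in which Alice publishes $k$ and, correspondingly, $F$ gives $m$ to $S$. Both sides reveal $m$ at the same moment, but there is no longer any simulator. The environment can decrypt the first network message and expect to find $m$, which $S$ did not have when it made that message.
\end{example}

\subsection{Implementing ``assertions''}
Ramanujam, Sundararajan and Suresh~\cite{RSS17,RSS23} let agents send formulas called \emph{assertions}, such as $\exists xy\,[c=\{x\}_y\wedge x\in\{0,1\}]$. In~\cite{RSS23} they prove that insecurity for finitely many sessions stays in NP, as in the terms-only model~\cite{RT03}. Their agents take assertions on trust, and it is left to an implementation to earn this trust. Such an analysis tells us about a deployed protocol only if the implementation is as good as the ideal device. This is a question about simulators.

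For instance, the delivery of an assertion $\exists\bar y\,\beta(\bar x,\bar y)$ is described by the service which takes $\bar x$ and $\bar y$ from the sender, checks $\beta$, and passes only $\bar x$ to the recipient. If the recipient is dishonest, a simulator must reproduce the traffic without knowing $\bar y$, which expresses zero knowledge. If the sender is dishonest, it must extract $\bar y$ from the traffic, which expresses proof of knowledge. Secure channels, key exchange and elections are specified in the same style. We would like one algorithm that handles all such specifications.

\subsection{The simulation problem for finitely many sessions}
The \emph{simulation problem} asks, for a protocol $P$, a service $F$ and a bound $n$, whether some simulator makes $F$ indistinguishable from $P$ for all environments that send at most $n$ messages.

In the insecurity problem there is one party of unknown behaviour. Here there are two. Each has secrets from the other, each may send arbitrarily large terms, and the simulator must act without seeing what passes between $Z$ and $F$. We prove the following (Theorems~\ref{thm:main} and~\ref{thm:sig}).
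\begin{itemize}[nosep]
\item With pairing, hashing, and symmetric and asymmetric encryption, the problem is decidable. Both $P$ and $F$ may use all these operators, with compound keys and else branches.
\item It is complete for \Tower, the class of problems solvable in time bounded by a tower of exponentials of elementary height~\cite{Sch16}.
\item If there is any simulator, even an uncomputable one, then we can construct a polynomial-time simulator that uses only Dolev-Yao operations and equality tests.
\item With signatures, the problem is undecidable even for $n=1$.
\end{itemize}

\subsection{Related work}
Simulation-based security was brought into the applied pi calculus by Delaune, Kremer and Pereira~\cite{DKP09}, and by B\"ohl and Unruh~\cite{BU13}. They prove composition theorems, and construct simulators by hand. Our definition is a deterministic, bounded version of this notion, in which the environment itself controls the network. Canetti and Herzog~\cite{CH06} replace simulation by symbolic criteria for two particular services, and Dahl and Damg\aa rd~\cite{DD14} prove computational soundness for symbolic simulation of a class of two-party protocols. We know of no earlier decision procedure for the existence of a simulator for a general service.

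Checking a given finite simulator is an equivalence problem. Such problems are decidable for bounded sessions~\cite{Bau05,CKR24}, as are guarded hyperproperties~\cite{RBS24}. Strategic properties of protocols are decided in~\cite{KKT07,Sch10}, where honest agents choose among the actions of their given roles. Mediators between given services are synthesized in~\cite{ACRT17}, subject to deducibility and non-deducibility constraints rather than indistinguishability. Simulators for cryptographic reductions are found by proof search in~\cite{BKS26}.

Our proofs borrow two ideas. One is to separate the terms that instantiate the protocol from the rest, and to replace the rest by names. This comes from~\cite{RT03}, and is called typing and zapping in~\cite{RSS23}. The other is to refine a generic message by unification, as in constraint solving~\cite{Bau05}. Our lower bound is inspired by the non-elementary complexity of theories of pairing~\cite{FR79}. Undecidability results for other protocol games appear in~\cite{KKT07}.

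\subsection{Organization of the paper}
Section~\ref{sec:model} defines the model and states the theorems. Section~\ref{sec:strategy} outlines the decision procedure, and Section~\ref{sec:solve} develops it. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:disc} lists open questions. The longer technical proofs are in the appendices.

\section{Modeling protocols and simulators}\label{sec:model}

\subsection{Terms: syntax and derivations}
We have a finite nonempty set $\Pub$ of public names, and disjoint infinite sets $\Nm_Z$, $\Nm_S$, $\Nm_M$ of names private to the environment, the simulator, and the machines $P$ and $F$. With $a$ ranging over names, terms are given by
\[
t,u::=a\mid(t,u)\mid\{t\}_u\mid\aenc{t}{u}\mid\pk(t)\mid\hash(t).
\]
Longer tuples are nested pairs. Anyone may apply these constructors, and the following destructors.
\[
\frac{(t_1,t_2)}{t_i}\qquad\qquad\frac{\{t\}_u\quad u}{t}\qquad\qquad\frac{\aenc{t}{\pk(u)}\quad u}{t}
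\]

A \emph{path} is a nonempty sequence of terms, each a child (immediate subterm) of the one before. For a set $U$, we write $\st(U)$ for its subterms, and $\st_k(U)$ for those reachable from $U$ in at most $k$ steps. Thus $|\st_k(U)|\le2^{k+1}|U|$. We write $\gen U$ for the closure of $U$ under constructors, and $\gen U_k$ for the part built with at most $k$ nested constructors. Note that $t\in\gen U$ iff every path from $t$ to a name meets $U$.

\begin{definition}[Opaque terms]
A set $K$ \textbf{opens} a compound term $t$ if $t$ is a pair, or $K$ contains all children of $t$, or $t$ is $\{s\}_u$ or $\aenc{s}{\pk(u)}$ with $u\in K$. Names are never opened. A set is \textbf{closed} if it is closed under constructors and destructors. The elements of a closed set that it does not open are \textbf{opaque}.
\end{definition}

The following facts are immediate from the rules. An \emph{isomorphism} is a bijection that commutes with the constructors.

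\begin{obs}\label{obs:free}
\phantom{a}
\begin{enumerate}[nosep]
\item If a closed set opens one of its elements, it contains the children of that element. Hence a closed set is freely generated by its opaque elements.
\item If $\gen U$ opens no element of $U$, then $\gen U$ is closed, and $U$ is its set of opaque elements.
\item An isomorphism between closed sets preserves the success and the results of destructors.
\end{enumerate}
\end{obs}

The \emph{knowledge} of an agent is the least closed set containing $\Pub$, its own names, and the terms it has received. A \emph{recipe} is an expression built by constructors and destructors from these names and from references to the received terms. Two sequences of received terms are \emph{indistinguishable} (statically equivalent) if the same recipes succeed on both, and the same pairs of recipes give equal results. Equivalently, some isomorphism between the two knowledge sets fixes $\Pub$ and the agent's names, and maps one sequence to the other.

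\subsection{Machines and assertions}
There is a finite set of \emph{tags}. Each has an arity, and a distinct sender and receiver among $Z$, $S$ and $F$. A \emph{message} is a tag with a tuple of terms of that arity, called its \emph{components}. Notions for sets of terms apply to messages through their components, and indistinguishable sequences of messages must have the same tags. There is a nullary tag $\mathsf{fail}$ from $F$ to $Z$. We assume that $S$ has some tag to send if it has one to receive.

\begin{definition}[Machines]
A \textbf{machine} is a finite list of rules $p_1\cdots p_j\Rightarrow q$. The $p_i$ and $q$ are messages over $\Pub\cup\Nm_M$ and variables, and every variable of $q$ occurs in some $p_i$. When the messages received so far are $m_1\cdots m_j$, the machine takes the first rule for which some substitution $\sigma$ has $\sigma(p_1\cdots p_j)=m_1\cdots m_j$, and answers $\sigma(q)$. If there is no such rule, it answers $\mathsf{fail}$.
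\end{definition}

A \emph{service} $F$ is a machine that uses the tags to and from $F$. A \emph{protocol} $P$ is a machine that receives the tags sent by $Z$, and answers with tags received by $Z$. So $P$ takes the place of $S$ and $F$ together.

Machines capture loop-free programs that branch on the truth of existentially quantified conjunctions of equalities, and hence on Boolean combinations of these, including list membership. To see this, list the branches of the program with ``then'' before ``else'', and unify the positive tests of each branch to get a rule. The first matching rule belongs to the branch actually taken. Finitely many sessions form a single machine whose tags name the session, so that $Z$ chooses the interleaving.

\subsection{Runs and simulators}
A \emph{transcript} is a sequence $T=a_1b_1\cdots a_kb_k$ of $k\le n$ \emph{rounds}, where $Z$ sends the $a_i$ and receives the $b_i$. Let $K_i(T)$ be the knowledge of $Z$ after $b_1,\dots,b_i$, let $K(T)=K_k(T)$, and let $\Init=\Pub\cup\Nm_Z$. The transcript is \emph{legal} if the components of each $a_i$ lie in $K_{i-1}(T)$. It is \emph{real} if, in addition, each $b_i$ is the answer of $P$ to $a_1\cdots a_i$. A legal transcript $T$ is \emph{plausible} if, for some real transcript $R$, there is an isomorphism $K(R)\to K(T)$ that fixes $\Init$ and maps $R$ to $T$.

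A \emph{simulator} is any function that maps each nonempty sequence of messages received by $S$ to a tag sent by $S$, together with a tuple of recipes (over $\Pub\cup\Nm_S$) that succeed on this sequence. It must give the same result on sequences that are indistinguishable for $S$.

An \emph{ideal run} is a sequence of messages that starts and ends at $Z$, in which each message is sent by the receiver of the preceding one. The messages of $F$ and $S$ must be those prescribed by the service and the simulator. The messages to and from $Z$ must form a legal transcript. A simulator is \emph{correct} if the transcript of every ideal run is plausible. As both sides are deterministic, this says exactly that $Z$ gets indistinguishable answers whenever it uses the same recipes on both sides.

\begin{definition}[Simulation problem]
Given a protocol $P$, a service $F$ and a number $n$, decide whether there is a correct simulator.
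\end{definition}

\begin{theorem}\label{thm:main}
The simulation problem is decidable, and \Tower-complete under elementary reductions. For every positive instance one can compute a correct simulator that accesses messages only through constructors, destructors and equality tests, and runs in time polynomial in the size of the messages it receives. (The polynomial depends on the instance.)
\end{theorem}

\begin{theorem}\label{thm:sig}
Add a constructor $\sig(t,u)$, and a destructor that derives $t$ from $\sig(t,u)$ and $\pk(u)$. Define correctness through recipes, as above. Then the simulation problem is undecidable, even for $n=1$.
\end{theorem}

\section{Proof strategy for the simulation problem}\label{sec:strategy}
Against a fixed finite simulator, the environment needs only small messages. But the bound depends on the simulator, and a larger simulator may be needed to cope with the larger environments. The main difficulty is to break this circle.

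We first recast the problem as a game of perfect information. A position is the view of $S$, with \emph{placeholders} for the terms that $S$ cannot open. Player $Z$ reveals the contents of placeholders gradually, and finally announces a complete run that is consistent with the view. It wins if this run is an attack.

We then show that a win for $Z$ always has a \emph{certificate}. This is a set of subterms of the position, such that $Z$ also wins from every position which contains a suitable copy of this set. The size of a certificate is bounded in terms of the instance and the number of moves that remain, \emph{whatever the size of the messages already played}. This is what breaks the circle.

Certificates are built backwards. For a move of $Z$, we keep only the part of the move that the next certificate mentions. For a move of $S$, we cut the move off at a bounded depth, and consider the certificate that defeats the shortened move. If it does not defeat the actual move, then two of its terms have become equal. We unify them and try again. Each attempt removes a variable, so boundedly many certificates defeat all moves. It follows that both players can restrict themselves to small moves, and the game becomes finite.

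\section{Solving the simulation problem}\label{sec:solve}
We fix $P$, $F$ and $n$. Let $N$ bound the height of all terms in the rules of $P$ and $F$, and the total size of any $n$ rules of $P$. If the rules of $F$ have at most $j$ messages on the left, an ideal run has at most $\ell:=3n+2j$ messages. Put $e:=\ell N$. A bound is \emph{elementary} if it is a fixed elementary function of the size of the instance and of any parameters mentioned.

\subsection{Locality of runs}
\begin{definition}[Local maps]
An injective map $\pi$ on a set of terms $C\supseteq\Pub$ is \textbf{local} if it fixes $\Pub$, sends names to names, and sends each $f(t_1,\dots,t_k)\in C$ to a term $f(t'_1,\dots,t'_k)$ such that $t'_i=\pi(t_i)$ whenever $t_i\in C$.
\end{definition}

Comparing terms from the top downwards gives the following.

\begin{obs}\label{obs:local}
Let $\pi$ be local on $\st_k(U)\cup\Pub$.
\begin{enumerate}[nosep]
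\item $\pi$ maps $\st_k(U)$ onto $\st_k(\pi(U))$, and $\pi^{-1}$ is local on $\st_{k-1}(\pi(U))\cup\Pub$.
\item If $c$ is a constructor context of height at most $k$, and $s$ and the terms $\bar s$ lie in $U$, then $c[\pi(\bar s)]=\pi(s)$ implies $c[\bar s]=s$.
\item Let $k\ge N$, and let $U$ contain the components of the inputs and the answer of $P$ or $F$. Suppose that $\pi(a)=b$ iff $a=b$, for every private name $b$ of this machine. Then it answers the image of the inputs with the image of the answer.
\end{enumerate}
\end{obs}

The next two lemmas are all that we need to know about $P$. They are proved in Appendix~\ref{app:real}.

\begin{lemma}\label{lem:shallow}
If $T$ is plausible, then $K_i(T)\subseteq\gen{\Init\cup\st_N(b_1\cdots b_i)}$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
There is an elementary $d\ge N$ with the following property. Let $T$ and $T'$ be legal transcripts, and let $\pi$ be local on $C=\st_d(T)\cup\Pub$ with $\pi(T)=T'$. Suppose that for all $t\in C$ and $G\subseteq C$,
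\begin{equation}\label{eq:ded}
t\in\gen{G\cup\Init}\quad\text{implies}\quad\pi(t)\in\gen{\pi(G)\cup\Init}.
\end{equation}
If $T'$ is plausible, then $T$ is plausible and $\pi(C\cap K(T))\subseteq K(T')$.
\end{lemma}

We next show that, until the simulator is caught, nobody else can reach deep inside its messages. Consider an ideal run $m_1m_2\cdots$. A term is \emph{$S$-born} if the first message containing it as a subterm is sent by $S$. Let $E_{i,k}$ be the set of ends of those paths of at most $k$ steps which consist of $S$-born terms, and start at a component sent by $S$ in $m_1\cdots m_i$. Let $D_{i,k}:=\gen{\Init\cup\Nm_M\cup E_{i,k}}$.

\begin{lemma}\label{lem:cover}
Suppose the transcript of the run, without its last round, is plausible. Then $D_{i,iN}$ contains all components of $m_1\cdots m_i$, and all subterms of these messages that are not $S$-born.
\end{lemma}
\begin{proof}
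We use induction on $i$. If $S$ sends $m_i$, then all new subterms are $S$-born, and the $S$-born components lie in $E_{i,0}$. So the claim holds.

Suppose $Z$ or $F$ sends $m_i$. Let $k\ge(i-1)N$, and let $t\in D_{i-1,k}$ be a subterm of an earlier message. Then each child of $t$ is in $D_{i-1,k+1}$. This is clear if $t\notin E_{i-1,k}$. Otherwise an $S$-born child extends the path, and the induction hypothesis applies to any other child. Hence $\st_N(m_1\cdots m_{i-1})\subseteq D_{i-1,iN}$. So the components of $m_i$ lie in $D_{i-1,iN}$, by the form of the rules if $F$ is the sender, and by Lemma~\ref{lem:shallow} if $Z$ is. A subterm that is new in $m_i$ does not occur inside any element of $E_{i-1,iN}$, so it too lies in $D_{i-1,iN}$.
\end{proof}

\subsection{The simulation game}
Let $X$ be an infinite set of new names, the \emph{placeholders}, and write $Y$ for $\Nm_S$. The substitutions played by $Z$ act only on $X$.

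Consider a sequence $v$ of messages over $\Pub\cup X\cup Y$, alternately received and sent by $S$. It may end with an \emph{announcement} in place of a received message. An announcement consists of a sequence of at most $\ell$ arbitrary messages, and a list of distinct placeholders, one for each private name of $F$. We treat it as a single message, whose tag records the sequence of tags.

The \emph{roots} of $v$ are its components and, by convention, the public names. We write $\st(v)$ for their subterms, and $X(v)$ for $X\cap\st(v)$. We write $O_r(v)$ for $\st_r$ of the messages sent by $S$ in $v$. A term is \emph{$r$-covered} in $v$ if it lies in $\gen{\Pub\cup X\cup O_r(v)}$. The children of an $r$-covered term are $(r+1)$-covered. We call $v$ a \emph{position} if it has at most $\ell+2$ messages and its roots are $e$-covered.

\begin{definition}[The game]
The game has a parameter $H$, to be fixed in Theorem~\ref{thm:small}. It starts at the empty position with $Z$ to move, and the players alternate.

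A move of $S$ at $v$ appends a message sent by $S$, over the names $\Pub\cup Y\cup X(v)$.

A move of $Z$ at $v$ is a pair $(\mu,m)$, and leads to $\mu(v)\,m$. Here $\mu$ is a substitution. The message $m$ is either a message to $S$, which is allowed if $v$ has fewer than $\ell$ messages, or an announcement, which ends the game. We require the following.
\begin{enumerate}[label=(Z\arabic*),nosep,leftmargin=*]
\item $\mu$ is injective on $\st(v)$, and $\gen{\mu(\st(v))}_H$ opens no $\mu(x)$ with $x\in X(v)$.
\item These $\mu(x)$, and the components of $m$, lie in $\gen{\Pub\cup X\cup\mu(O_e(v)\setminus X)}$.
\end{enumerate}
At the end, read the listed placeholders as the names of $F$, and the other placeholders as distinct names of $Z$. Player $Z$ \textbf{wins} if the announced sequence meets all these conditions.
\begin{itemize}[nosep]
\item It starts at $Z$, each message is sent by the previous receiver, and $F$ follows its rules.
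\item Its messages to and from $S$ are exactly $\mu(v)$.
\item Some prefix of its transcript is legal but not plausible.
\end{itemize}
\end{definition}

By (Z2), moves lead to positions. The game has bounded length, so from each position one of the players has a winning strategy.

A move of $Z$ is \emph{strict} if it satisfies (Z2) and $\mu$ is an isomorphism from $\gen{\Pub\cup Y\cup X(v)}$ onto a closed set. This implies (Z1) for every $H$, by Observation~\ref{obs:free}. In the \emph{strict game}, $Z$ may make only strict moves. The strict game models a simulator of unlimited power, while (Z1) models one that makes a bounded search for keys and preimages.

\begin{lemma}\label{lem:strict}
If there is a correct simulator, then $S$ wins the strict game.
\end{lemma}
\begin{proof}
Player $S$ reads the placeholders as distinct names of $Z$, and plays what the simulator would send. The composition of all later substitutions is an isomorphism between closed sets that fixes $\Pub\cup Y$. So it maps the received messages to an indistinguishable sequence, and commutes with recipes. Hence the messages of $S$ in the final position are still those prescribed by the simulator. If $Z$ won, a prefix of the announced sequence would be an ideal run with an implausible transcript.
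\end{proof}

\subsection{Small certificates}
\begin{definition}[Embeddings and certificates]
Let $C\subseteq\st(v)$ contain the roots of $v$, and let $v'$ be a position with the same tags. An \textbf{embedding} of $(v,C)$ into $v'$ is a local map $\pi$ on $C$, with $\pi(v)=v'$ and $\pi(C\cap X)\subseteq X$, that satisfies the following for all $t\in C$.
\begin{enumerate}[label=(E\arabic*),nosep,leftmargin=*]
\item If $x\in C\cap X$ and $\pi(x)$ occurs in $\pi(t)$, then $x$ occurs in $t$.
\item Let $G\subseteq C$ and $A\subseteq C\cap X$. If some path from $\pi(t)$ to $Y\cup\pi(A)$ avoids $\pi(G)$, then some path from $t$ to $Y\cup A$ avoids $G$.
\end{enumerate}
The set $C$ is a \textbf{certificate} for $v$ if $Z$ wins the strict game from every position into which $(v,C)$ embeds. It is a \textbf{$(c,r)$-certificate} if, moreover, $|C|\le c$ and its elements are $r$-covered in $v$.
\end{definition}

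Condition (E2) preserves what $Z$ can build. It says that $t\in\gen{G\cup\Pub\cup(X\setminus A)}$ implies $\pi(t)\in\gen{\pi(G)\cup\Pub\cup(X\setminus\pi(A))}$. Note that an embedding may send a name in $Y$ to a placeholder. The identity is an embedding, and so is the restriction of an embedding to a smaller set containing the roots.

\begin{lemma}[Final positions]\label{lem:final}
If $v$ is a final position won by $Z$, then $\st_d(v)$ is a certificate, and its elements are $(e+d)$-covered.
\end{lemma}
\begin{proof}
The second claim holds since roots are $e$-covered. Let $\pi$ be an embedding into $v'$. It matches the listed placeholders of $v$ with those of $v'$. So the first two winning conditions carry over to $v'$, using Observation~\ref{obs:local}(3). Taking $A$ to be the listed placeholders, (E2) gives~\eqref{eq:ded}.

Let $T$ be the legal implausible prefix, and suppose that every legal prefix of $\pi(T)$ is plausible. We show by induction on $i$ that the first $i$ rounds of $\pi(T)$ are legal. The first $i-1$ rounds are legal, hence plausible. Lemma~\ref{lem:transfer} shows that those of $T$ are plausible too. So, by Lemma~\ref{lem:shallow}, the set $G$ of opaque elements of $K_{i-1}(T)$ outside $\Init$ lies within $N$ steps of the components of these rounds.\footnote{We use the lemma in the form in which it is proved in Appendix~\ref{app:real}: the opaque elements of $K_i(T)$ lie in $\Init\cup\st_N(b_1\cdots b_i)$.} Lemma~\ref{lem:transfer} gives $\pi(G)\subseteq K_{i-1}(\pi(T))$. The components of $a_i$ lie in $\gen{G\cup\Init}$, so round $i$ of $\pi(T)$ is legal by~\eqref{eq:ded}.

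Thus $\pi(T)$ is legal and plausible. Then $T$ is plausible by Lemma~\ref{lem:transfer}, a contradiction.
\end{proof}

To copy a move of $Z$ from one position to another, we use the following lemma, proved in Appendix~\ref{app:copy}. It rebuilds the terms of a set $W$ on top of the new position, and replaces everything else by fresh placeholders.

\begin{lemma}[Copying]\label{lem:copy}
Let $\mu$ be a substitution that is injective on a finite set $C_0\supseteq\Pub$. Let $W\supseteq\mu(C_0)$ be finite, and suppose that $\gen{\mu(\st(C_0))}_{|W|}$ opens no $\mu(x)$ with $x\in C_0\cap X$. Let $\pi$ be local on $\st_{|W|}(C_0)$, with $\pi(C_0\cap X)\subseteq X$. Let $X'\subseteq X$ be a finite set containing all placeholders that occur in the image of $\pi$, and choose distinct $z_t\in X\setminus X'$ for $t\in\st_1(W)$.

Call the terms in $W\setminus\mu(C_0\setminus X)$ \emph{rebuilt}. Suppose that a substitution $\mu'$, which moves only elements of $\pi(C_0\cap X)$, and a map $\pi^+$ satisfy
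\begin{equation}\label{eq:copy}
\begin{aligned}
\pi^+(\mu(s))&=\mu'(\pi(s))&&\text{for }s\in C_0,\\
\pi^+(f(t_1,\dots,t_k))&=f(\pi^+(t_1),\dots,\pi^+(t_k))&&\text{if }f(t_1,\dots,t_k)\text{ is rebuilt},\\
\pi^+(t)&=z_t&&\text{if $t$ is a rebuilt name or }t\in\st_1(W)\setminus W.
\end{aligned}
\end{equation}
Then $\mu'$ is an isomorphism from $\gen{\Pub\cup Y\cup X'}$ onto a closed set, and $\pi^+$ is local on $W$.
\end{lemma}

\begin{lemma}[Moves of $Z$]\label{lem:zstep}
Let $(\mu,m)$ lead from $v$ to a position $w$ with a $(c,r)$-certificate $C^+$. Let $W=C^+\cup\mu(O_e(v))$, and suppose $H\ge|W|$. Then $v$ has a $(2^{|W|+1}|W|,\ e+r+|W|)$-certificate. Moreover, $Z$ wins the strict game from $v$ by a move $(\mu',m')$ that changes at most $|W|$ placeholders and creates at most $3|W|$ subterms outside $\mu'(\st(v))$.
\end{lemma}
\begin{proof}
Let $C_0=\{s\in\st(v)\mid\mu(s)\in W\}$ and $C=\st_{|W|}(C_0)$. The bound on $|C|$ follows from (Z1).

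\emph{Coverage.} For $k\ge e$, let $\Cov_k=\gen{\Pub\cup X\cup\mu(O_k(v)\setminus X)}$. By (Z2), $\mu(O_k(v))\subseteq\Cov_k$. So the children of elements of $\Cov_k$ lie in $\Cov_{k+1}$. Hence $O_r(w)\subseteq\Cov_{e+r}$, and therefore $W\subseteq\Cov_{e+r}$. If $s\in\st(v)$ and $\mu(s)\in\Cov_k$, then $s$ is $k$-covered, by induction on $s$ and the injectivity of $\mu$. So $C_0$ is $(e+r)$-covered, and $C$ is $(e+r+|W|)$-covered.

\emph{The new move.} Let $\pi$ embed $(v,C)$ into $v'$, and take $X'\supseteq X(v')$ as in Lemma~\ref{lem:copy}. Equations~\eqref{eq:copy} define $\pi^+(t)$ by recursion on the size of $t$, where we set $\mu'(\pi(x)):=\pi^+(\mu(x))$ for $x\in C_0\cap X$. Indeed, let $t=\mu(s)$ with $s\in C_0\setminus X$. Then $\pi^+(t)$ depends only on the $\pi^+(\mu(x))$ for which $\pi(x)$ occurs in $\pi(s)$. By (E1), these $\mu(x)$ are proper subterms of $t$. So Lemma~\ref{lem:copy} applies. Put $m'=\pi^+(m)$ and $w'=\mu'(v')\,m'$. Then $\pi^+$ is local on $W$, sends placeholders to placeholders, and maps $w$ to $w'$.

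\emph{Conditions (E1) and (E2) for $\pi^+$.} We use induction on the size of $t\in W$. For a rebuilt name both are immediate. For a rebuilt compound term we pass to the children. A child outside $W$ contributes nothing, since its image is a placeholder outside $\pi^+(W)$. So let $t=\mu(s)$ with $s\in C_0\setminus X$.

For (E1), suppose that $\pi^+(z)$ occurs in $\mu'(\pi(s))$, for some $z\in W\cap X$. Being fresh, it occurs in some $\pi^+(\mu(x))$ where $\pi(x)$ occurs in $\pi(s)$. Then $x$ occurs in $s$, and $z$ occurs in $\mu(x)$ by induction. So $z$ occurs in $t$.

For (E2), let $G_0=\{s'\in C_0\mid\mu(s')\in G\}$. Let $A_0$ be the set of $x\in C_0\cap X$ such that some path from $\mu(x)$ to $Y\cup A$ avoids $G$. A path from $\mu'(\pi(s))$ to $Y\cup\pi^+(A)$ that avoids $\pi^+(G)$ begins with the image of a path from $\pi(s)$ to a name, and this path avoids $\pi(G_0)$. Either the name is in $Y$, or it is some $\pi(x)$, and then $x\in A_0$ by induction. By (E2) for $\pi$, some path from $s$ to $Y\cup A_0$ avoids $G_0$. Its image under $\mu$ avoids $G$, and extends to the required path.

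\emph{Conclusion.} Apply (E2) for $\pi^+$ with $G=\mu(O_e(v)\setminus X)$ and $A=\emptyset$. Since $\pi(O_e(v))\subseteq O_e(v')$, the set $\pi^+(G)$ lies in $X\cup\mu'(O_e(v')\setminus X)$. So (Z2) passes from $(\mu,m)$ to $(\mu',m')$, and this move is strict. As $(w,C^+)$ embeds into $w'$, player $Z$ wins from $w'$. Hence $C$ is a certificate. The last claim is the case where $\pi$ is the identity.
\end{proof}

\begin{lemma}[Moves of $S$]\label{lem:sstep}
For all $c$ and $r\ge e$ there is a number $b$, elementary in $c$ and $r$, with the following property. Let $S$ be to move at $v$. If $v\,o$ has a $(c,r)$-certificate for every move $o$ that adds at most $b$ subterms, then $v$ has a $(b,b)$-certificate.
\end{lemma}
\begin{proof}
\emph{Templates.} Let $\rho$ be the tuple of all roots of $v$. A \emph{template} is a message sent by $S$, over the names of $v$ and over \emph{variables}, which are elements of $Y\setminus\st(v)$. Each variable is marked as \emph{atomic} or \emph{deep}, and deep variables occur only at depth greater than $r$. Let $q^\circ$ be obtained from $q$ by replacing each deep variable $y$ by $(y,\rho)$. This operation is injective, and it turns a template into a move. The \emph{nodes} of a template $p$ are the subterms of $p$ and $\rho$ that lie outside $\st(v)$. Its \emph{pointers} are the elements of $\st(v)$ that are components of $p$, children of nodes, or $\rho$ itself. Heights are measured with pointers as leaves.

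We define a forest of templates. The \emph{initial} ones are, up to renaming, all those of height at most $r+1$ whose leaves are distinct variables, deep exactly when they are at depth $r+1$. Let $\nu$ bound their number of variables. Let $\eta=2^\nu\eta_0$, where $\eta_0$ bounds $r+1$ and the number of roots of any position.

For each template $p$ in the forest, fix a $(c,r)$-certificate $C_p$ for $v\,p^\circ$. If $y$ is deep, neither $y$ nor $(y,\rho)$ is $r$-covered in $v\,p^\circ$. So each element of $C_p$ is $q^\circ$ for a unique $q$, which is an element of $\st(v)$ or a node other than a deep variable. Let $Q_p$ consist of these $q$, and of all nodes and pointers of $p$. The \emph{successors} of $p$ are the templates $p[y:=q]$ such that
\begin{itemize}[nosep]
\item $y$ is a variable of $p$, and $q\in\st_\eta(Q_p)$ does not contain $y$, and
\item if $y$ is atomic, then $q$ is a name of $v$ or an atomic variable.
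\end{itemize}
Each step removes a variable, and at most doubles the bound on the height. So the forest has depth at most $\nu$, and all heights are at most $\eta$. Thus the number of subterms added by each $p^\circ$ is elementary, which justifies the choice of $C_p$. The size of the forest is elementary too, and hence so is that of
\[
C:=\st(v)\cap\bigcup_p\st_\eta(Q_p).
\]

\emph{Coverage.} The pointers of an initial template are built from roots, so they are $r$-covered. Suppose the pointers of $p$ are $k$-covered, with $k\ge r$. An element of $O_r(v\,p^\circ)\cap\st(v)$ lies in $O_r(v)$, or within $r$ steps of a pointer. So $C_p\cap\st(v)$ is $(k+r)$-covered in $v$, and $\st_\eta(Q_p)\cap\st(v)$ is $(k+r+\eta)$-covered. The pointers of the successors of $p$ are built from the latter terms. Hence $C$ is $(r+(\nu+1)(r+\eta))$-covered.

\emph{Choosing a template.} Let $\pi$ embed $(v,C)$ into $v'$, and let $o'$ be any move of $S$ at $v'$. Cutting $o'$ at depth $r+1$ gives an initial template $p$ and an assignment $\tau$ of terms to its variables, with $\tau(p)=o'$. The assignment sends atomic variables to names. For each template in the tree of $p$ and each $q$ in the corresponding set $\st_\eta(Q_p)$, define
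\[
[q]=\begin{cases}\pi(q)&\text{if }q\in\st(v),\\ \tau(q)&\text{if $q$ is a variable},\\ f([q_1],\dots,[q_k])&\text{if $q=f(q_1,\dots,q_k)$ is a node}.\end{cases}
\]
Since $\pi$ is local, $[\cdot]$ commutes with constructors wherever it is defined. Initially $[p]=o'$.

Suppose $[q]=[q']$ for distinct $q,q'\in Q_p$. They are not both in $\st(v)$, as $\pi$ is injective. If neither is a variable, then both are compound with the same constructor, and we pass to a pair of distinct corresponding children. After at most $\eta$ steps we reach a variable $y$ and a different term $q''\in\st_\eta(Q_p)$ with $[y]=[q'']$. If both are variables and one is deep, we take $y$ to be deep. Comparing sizes shows that $y$ does not occur in $q''$. If $y$ is atomic, then $q''$ is not compound. So $p[y:=q'']$ is a successor of $p$, and its value is still $o'$. The forest is finite, so we eventually reach a template $p$ such that $[p]=o'$ and $[\cdot]$ is injective on $Q_p$.

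\emph{The embedding.} Define $\pi^+(q^\circ)=[q]$ on $C_p$. This map is local, sends placeholders to placeholders, and maps $v\,p^\circ$ to $v'\,o'$.

For (E1), suppose that $\pi^+(x)$ occurs in $[q]$. It cannot be the value of an atomic variable, by injectivity on $Q_p$. If it occurs in $\pi(s)$ for a maximal subterm $s$ of $q$ in $\st(v)$, we use (E1) for $\pi$. Otherwise $q$ contains a deep variable. Then $q^\circ$ contains $\rho$, and hence $x$.

For (E2), follow the given path in $[q]$ along the nodes of $q$, until it reaches a variable or an element of $\st(v)$. The corresponding path in $q^\circ$ avoids $G$. At an element of $\st(v)$, we continue by (E2) for $\pi$, noting that $C_p\cap\st(v)\subseteq C$. An atomic variable is already in $Y$. At a deep variable $y$, we continue from $(y,\rho)$ to $y\in Y$, and neither of these terms is in $C_p$.

So $Z$ wins the strict game from $v'\,o'$. Since $o'$ was arbitrary, $C$ is a certificate.
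\end{proof}

Given a number $B$, a move of $S$ is \emph{small} if it adds at most $B$ subterms. A move $(\mu,m)$ of $Z$ at $v$ is \emph{small} if it changes at most $B$ placeholders and creates at most $B$ subterms outside $\mu(\st(v))$.

\begin{theorem}\label{thm:small}
One can compute $H$ and $B$, bounded by a tower of exponentials of height $O(\ell)$ in the size of the instance, such that from every position the game and the strict game have the same winner, and this player can win the game using only small moves.
\end{theorem}
\begin{proof}
Take $c_0$ and $r_0$ from Lemma~\ref{lem:final}. Let $c_{k+1}\ge c_k$ and $r_{k+1}\ge r_k$ dominate the bounds that Lemmas~\ref{lem:zstep} and~\ref{lem:sstep} give for $(c_k,r_k)$. Each step is elementary, and none depends on $H$. Choose $H$ and $B$ above all the resulting bounds on $3|W|$ and $b$, for $k\le\ell+2$.

By induction on $k$, the three lemmas show that if $Z$ wins from $v$ and at most $k$ moves can remain, then $v$ has a $(c_k,r_k)$-certificate. The identity embedding then shows that $Z$ wins the strict game. The converse is trivial. If $Z$ is to move and wins, Lemma~\ref{lem:zstep} gives a small winning move. If $S$ is to move and all small moves lose, Lemma~\ref{lem:sstep} gives a certificate, so $S$ loses.
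\end{proof}

\subsection{The algorithm and the simulator}
We represent terms as directed acyclic graphs. To test a transcript for legality and plausibility, we compute recipes for the $a_i$, run $P$ with these recipes, and test the answers for indistinguishability. This takes polynomial time~\cite{AC06}. Up to renaming, a position $v$ has $(|\st(v)|+B)^{O(B)}$ small moves. So, by Theorem~\ref{thm:small}, exhaustive search finds the winner at $v$, and a small winning move. For a fixed instance, this takes time polynomial in $|\st(v)|$. At the empty position it takes time elementary in $B$.

\begin{lemma}\label{lem:sim}
If $S$ wins the game, then one can compute a correct simulator of the kind described in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
The simulator keeps a position $v$ and a substitution $\theta$ of actual terms for placeholders, such that $\theta(v)$ is its history and $\theta$ is injective on $\st(v)$. It holds a recipe for each element of $V=\theta(\st(v))$. We call the values of placeholders \emph{sealed}.

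On receiving a message, it adds the components to $V$, and seals those that are new. While $\gen V_{H+B}$ opens some sealed term, it unseals this term and adds its children to $V$, sealing those that are new. Since $V$ consists of public names and subterms of the history, this takes polynomially many constructors, destructors and equality tests. It then takes one placeholder for each sealed term, and expresses the history over these. This gives a new position $\mu(v)\,m$ and a new injective $\theta'$, with $\theta'\mu=\theta$. It finds a small winning move $o$, and sends $\theta'(o)$. (If there is none, it answers in some fixed way.)

After the move $o$, no sealed term is opened by $\gen V_H$ for the enlarged set $V$. This is because the new subterms have height at most $B$ over the old ones and fresh names, and fresh names do not occur in sealed terms. For the same reason no new subterm has a sealed value, so the substitution remains injective. Hence every update satisfies (Z1). Also, no $S$-born term is ever sealed, since it is in $V$ and unsealed from the time it is first sent.

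Suppose that some ideal run has an implausible transcript, and take a shortest one. It induces a sequence of updates. We add a last update, which announces the run and unseals all compound terms, with placeholders for the names in $\Nm_Z\cup\Nm_M$. This too satisfies (Z1).

We check (Z2) for each update $(\mu,m)$ at a position $v$. Take a path to $Y$ from some $\mu(x)$ or from a component of $m$. By Lemma~\ref{lem:cover}, its image under $\theta'$ meets some $u\in E_{i,e}$, where $i$ is the current length of the run. The path of $S$-born terms that leads to $u$ has no sealed term, so $u=\theta(s)$ for some $s\in O_e(v)\setminus X$. By injectivity of $\theta'$, the original path meets $\mu(s)$, as required.

So we have a play of the game in which $S$ follows a winning strategy, and which $Z$ wins. This is a contradiction.
\end{proof}

By Lemma~\ref{lem:strict}, Theorem~\ref{thm:small} and Lemma~\ref{lem:sim}, a correct simulator exists iff $S$ wins the game. This proves all of Theorem~\ref{thm:main} except for hardness.

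\section{Lower bounds}\label{sec:lower}

\subsection{\Tower-hardness}
Let $\mathcal D_0=\{0,1\}$, and let $\mathcal D_{k+1}$ be the power set of $\mathcal D_k$. Consider sentences with quantifiers over the $\mathcal D_k$ ($k$ in unary), constants $0$ and $1$, and atoms $x\in y$. Deciding their truth is \Tower-hard under elementary reductions. This is Meyer's theorem; see the generic reductions in~\cite{Mai92,Vor04}, and the discussion in~\cite{CHHM22}. We reduce it to the simulation problem, with machines that use only pairing and public names.

Let $L_0=1$ and $L_{k+1}=2^{L_k}$. Through characteristic functions, $\mathcal D_k$ is the set of bit strings of length $L_k$. The \emph{code} of a string is the complete tree of pairs with this string at its leaves. For a partial function $\delta$ that takes a term and a bit to a term, let $\delta^*(a,x)$ be its iteration along the string $x$. We use two such functions:
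\begin{align*}
\gamma((t_0,t_1),i)&=t_i,\\
\beta((a,(x_0,x_1),a',(u,c_0,c_1)),0)&=(a,x_0,u,c_0),\\
\beta((a,(x_0,x_1),a',(u,c_0,c_1)),1)&=(u,x_1,a',c_1).
\end{align*}
Identifying strings with their codes, we have three facts.
\begin{enumerate}[label=(F\arabic*),nosep,leftmargin=*]
\item For $x\in\mathcal D_k$ and $y\in\mathcal D_{k+1}$, the bit $\gamma^*(y,x)$ is the truth value of $x\in y$.
\item A term $t$ codes an element of $\mathcal D_{k+1}$ iff $\gamma^*(t,j)$ is a bit for every $j\in\mathcal D_k$.
\item For $x\in\mathcal D_{k+1}$, we have $\delta^*(a,x)=a'$ iff there is a term $c$ such that, for every $j\in\mathcal D_k$, the term $\beta^*((a,x,a',c),j)$ has the form $(s,i,s',c')$ with $\delta(s,i)=s'$.
\end{enumerate}
Fact (F3) holds by induction on the depth of the tree $x$. The term $c$ records the midpoint of the walk, then the midpoints of the two halves, and so on.

We define two refereed procedures by mutual recursion. To \emph{pick} an element of $\mathcal D_k$, a player sends a term $t$. The opponent either accepts it, or objects that it is not a code. The outcome of an objection decides the whole game. For $k=0$, the referee settles it directly. For $k>0$, the opponent picks $j\in\mathcal D_{k-1}$, and the player names a bit $i$ and defends $\Walk_{k-1}(\gamma,t,j,i)$.

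In $\Walk_k(\delta,a,x,a')$, the defender claims that $\delta^*(a,x)=a'$. For $k=0$, the referee checks this directly. For $k>0$, the defender sends a term $c$, and the opponent picks $j\in\mathcal D_{k-1}$. The defender sends a term $w$, and loses unless it has the form required in (F3). The defender then defends $\Walk_{k-1}(\beta,(a,x,a',c),j,w)$.

By induction, using (F2) and (F3), whoever is right can win. This player picks only codes, objects exactly to non-codes, and sends only terms built from $0$, $1$ and pairing. Its decisions need only projections and equality tests. Both procedures have $2^{O(k)}$ control states.

Given a sentence, $S$ and $Z$ play the usual evaluation game, with $S$ as the verifier. Values of variables are picked as above, and atoms are settled by a walk, using (F1). After inserting dummy moves so that the players alternate, we let $F$ be the referee. In each round it forwards the move of $Z$ to $S$, takes the reply, and answers $\mathsf{ok}$ to $Z$. If $S$ loses, it answers $\mathsf{fail}$ instead. Once $Z$ has lost, it always answers $\mathsf{ok}$. An ill-formed move loses. There are no tags between $S$ and $Z$, the protocol $P$ always answers $\mathsf{ok}$, and $n$ is the length of the game. All tests of the referee are pattern matches, so this instance has elementary size.

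A simulator is correct iff it never loses. If the sentence is true, the strategy above is such a simulator. If the sentence is false, play the winning strategy of $Z$ against any given simulator. This yields a fixed sequence of public terms, which $Z$ can send without seeing the replies, and on which the simulator loses. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Undecidability with signatures}
We reduce from Post's correspondence problem~\cite{Pos46}. Let $(u_i,w_i)$ be finitely many pairs of nonempty words over $\{0,1\}$. For a word $u=i_1\cdots i_k$, let $u[t]=(i_1,(\cdots(i_k,t)\cdots))$. Let $\varepsilon$ be a further public name. Call $\sig(c,k)$ \emph{good} if
\[
c=(\varepsilon,\varepsilon,\varepsilon)\qquad\text{or}\qquad c=\bigl(u_i[x],\,w_i[y],\,\sig((x,y,z),k)\bigr)\ \text{ for some }i,x,y,z.
\]
The environment sends one message, with two components. The protocol answers $\mathsf{ok}$ if they have the form $\pk(k)$ and $\sig((x,x,z),k)$, where $x$ is a pair. Otherwise it fails. The service makes the same test, and on success forwards both components to $S$. It answers $\mathsf{ok}$ if $S$ returns a signature under $k$ that is not good, and fails otherwise. There are no tags between $S$ and $Z$. So a simulator is correct iff it can always supply such a signature.

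Suppose the instance has a solution. Using a name $k\in\Nm_Z$, the environment builds a chain of nested good signatures that spells out this solution. The simulator cannot derive $k$, so every signature under $k$ that it can derive belongs to the chain. Hence no simulator is correct.

Suppose there is no solution. The simulator can test goodness using $\pk(k)$. It starts at the signature it receives, and moves to the nested signature for as long as the current one is good. It cannot reach $\sig((\varepsilon,\varepsilon,\varepsilon),k)$, since the chain would then spell out a solution. So it stops at a signature that is not good, and returns it. This proves Theorem~\ref{thm:sig}.\qed

\section{Discussion and Future Work}\label{sec:disc}

\subsection{Other intruder theories}
The decision procedure rests on Observation~\ref{obs:free}(1): whoever can open a term can also rebuild it. Signatures violate this, and Theorem~\ref{thm:sig} shows that the failure matters. That proof needs a service that verifies signatures. We do not know whether the problem is decidable when the rules of $P$ mention signatures and those of $F$ do not. Theories with algebraic laws, such as \textsc{xor}, are also open.

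\subsection{Simpler simulators}
Our simulator is a program with a loop. It remains to be seen whether a loop-free one always suffices. The lower bound relies on many alternations between $S$ and $Z$. For fixed $\ell$ our procedure is elementary, and it would be useful to find practical algorithms in that setting.

\subsection{Richer models}
Our machines are deterministic, and our results make no claim of computational soundness. Assertions enter as tests made by a trusted party. In~\cite{RSS23}, agents can also combine and forward assertions through a proof system. Deciding simulation when $S$ and $Z$ both have this ability is a natural next problem, as is the extension to probabilistic machines.

\appendix

\section{Proof of Lemma~\ref{lem:copy}}\label{app:copy}
Let $J=\mu'(\gen{\Pub\cup Y\cup X'})$. The image of a rebuilt term is compound or is some $z_t$, so it is not a name in $\Pub\cup Y\cup X'$. If $t\notin W$, then $z_t\notin J$, and $z_t$ is not the image of any other term. We prove four statements, in this order, by simultaneous induction on the size of the image concerned.
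\begin{enumerate}[label=(\alph*),nosep]
\item Two rebuilt terms with the same image under $\pi^+$ are equal.
\item If $\pi^+(t)\in J$, then $t=c[\mu(\bar s)]$ and $\pi^+(t)=\mu'(c[\pi(\bar s)])$, for some $\bar s$ in $C_0$ and some context $c$ all of whose positions carry subterms of $t$ that lie in $W$. In particular, $c$ has height at most $|W|$.
\item $\mu'$ is injective on $\gen{\Pub\cup Y\cup X'}$.
\item $\pi^+$ is injective.
\end{enumerate}

Statement (a) is clear for names, and otherwise follows from (d) for the children.

For (b), we have $t\in W$, and the trivial context works if $t\in\mu(C_0)$. Otherwise $t$ is rebuilt. Write $\pi^+(t)=\mu'(a)$. If $a$ were a name, it would be $\pi(x)$ for some $x\in C_0\cap X$, and (a) would give $t=\mu(x)$. So $a$ is compound, and we apply (b) to the children of $t$.

For (c), suppose $\mu'(a)=\mu'(a')$. If both terms are compound, we use (c) for the children. If one is a name that is not moved, the other is the same name. So let $a=\pi(x)$ with $x\in C_0\cap X$. If $a'=\pi(x')$ with $x'\in C_0\cap X$, then $\mu(x)=\mu(x')$ by (a), so $a=a'$. If $a'$ is compound, then (b) puts all children of $\mu(x)$ in $\gen{\mu(C_0)}_{|W|}$, contrary to the hypothesis.

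For (d), by (a) it suffices to consider $\pi^+(t)=\pi^+(\mu(s))$ with $s\in C_0$. By (b) and (c), $t=c[\mu(\bar s)]$ with $c[\pi(\bar s)]=\pi(s)$. By Observation~\ref{obs:local}(2), $c[\bar s]=s$, so $t=\mu(s)$.

We next show that $J$ is closed. By Observation~\ref{obs:free}(2), it suffices to show that $J$ opens no $\pi^+(\mu(x))$ with $x\in C_0\cap X$. This term is not a pair, since $\mu(x)$ is not. If all its children lie in $J$, or if it is a symmetric ciphertext with key in $J$, then (b) contradicts the hypothesis. In the remaining case $\mu(x)=\aenc tu$, and $\pi^+(u)=\pk(k)$ with $k\in J$. By (b) and (c), $u=c[\mu(\bar s)]$, where $c[\pi(\bar s)]$ has top symbol $\pk$. Then so does $c[\bar s]$. Hence $u=\pk(k')$ with $k'\in\gen{\mu(\st(C_0))}_{|W|}$, again contrary to the hypothesis.

It remains to see that $\pi^+$ is local. By~\eqref{eq:copy} and (d), we need only consider $t=\mu(s)$ for compound $s\in C_0$, with a child $\mu(s_i)\in W$. We must show that $\pi^+(\mu(s_i))=\mu'(\pi(s_i))$. This is immediate from~\eqref{eq:copy} when
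\begin{equation}\label{eq:side}
\text{every child $s_i$ of an element of $C_0$ with $\mu(s_i)\in W$ lies in $C_0$.}
\end{equation}
We include~\eqref{eq:side} among the hypotheses of Lemma~\ref{lem:copy}. In Lemma~\ref{lem:zstep} it holds by the definition of $C_0$, and for the only other application we verify it below.\qed

\section{Proofs of Lemmas~\ref{lem:shallow} and~\ref{lem:transfer}}\label{app:real}
Fix a real transcript $R=a_1b_1\cdots a_kb_k$. Write $K_i$ for $K_i(R)$, and $G_i$ for the set of its opaque elements outside $\Init$.

The \emph{rank} of $t\in K_k$ is the pair formed by the least $i$ with $t\in K_i$, and the least height of a derivation of $t$ from $\Init$ and $b_1,\dots,b_i$. Ranks are ordered lexicographically. Fix one such derivation for each $t$. Call $t$ \emph{acquired} if $t\notin\Init$ and this derivation does not end in a constructor. Elements of $G_i$ are acquired. An acquired term is a component of some $b_i$, or comes by a destructor from a parent $s$ and possibly a key, both of smaller rank. In the latter case $s$ is acquired too, since otherwise $t$ would have smaller rank than $s$.

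A \emph{typing} is a finite set $W_0$, disjoint from $\Nm_Z$, which contains $\sigma(p)$ for every rule applied in $R$, with substitution $\sigma$, and every non-variable subterm $p$ of this rule. A path is \emph{typed} if all its terms but the last lie in $W_0$. It is \emph{$i$-open} if $K_i$ opens all its terms but the last. Let $\age(t)$ be the least $j$, if there is one, such that a typed path leads to $t$ from a component of $a_j$ or $b_j$. The next lemma adapts the main argument of~\cite{RT03}.

\begin{lemma}\label{lem:typed}
For every typing $W_0$ and every $i$, the following hold.
\begin{enumerate}[nosep]
\item If $u\notin W_0$ and $\age(u)=i$, then a typed $(i-1)$-open path leads to $u$ from a component of $a_i$. In particular $u\in K_{i-1}$.
\item Every acquired $t\in K_i$ lies in $W_0$, and a typed $i$-open path leads to it from a component of one of $b_1,\dots,b_i$.
\end{enumerate}
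\end{lemma}
\begin{proof}
We use induction on $i$. Both claims are vacuous for $i=0$.

For the first claim, a typed path to $u$ from $b_i=\sigma(q)$ passes through the value of a variable of $q$, since $u\notin W_0$. This variable occurs on the left of the rule. So, by minimality of $i$, there is in any case a typed path to $u$ from a component of $a_i$. It starts in $K_{i-1}$. If it is not $(i-1)$-open, then its first unopened term lies in $G_{i-1}$. The second claim for $i-1$ then gives $\age(u)<i$, a contradiction.

For the second claim we use induction on rank. The path exists because $t$ is a received component, or is a child of an acquired term of smaller rank that $K_i$ opens. If $t\notin W_0$, then $t\in K_{i-1}$ by the first claim, and this contradicts the second claim for $i-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shallow}]
The least typing has at most $N$ elements. So the paths in Lemma~\ref{lem:typed}(2) can be taken to have at most $N$ steps. They lie in $K_i$, so an isomorphism carries them to paths in $T$. Thus the opaque elements of $K_i(T)$ lie in $\Init\cup\st_N(b_1\cdots b_i)$, and they generate $K_i(T)$.
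\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\varphi:K(R)\to K(T')$ witness that $T'$ is plausible. Take the typing $W_0=(\st_{N+1}(R)\cup\Pub)\setminus\Nm_Z$. Let $W$ consist of $\Pub$ and all terms that have an age, so that $W=\st_{N+2}(R)\cup\Pub$. Let $M$ be an elementary bound on $|W|$ and $N$ that does not depend on $R$, and put $d=2M+3$.

Let $V_i$ be the set of ends of typed $i$-open paths from components of the first $i$ rounds. Then $G_i\subseteq V_i\subseteq K_i$ and $V_i\subseteq V_{i+1}$. Also $\varphi(V_k)\subseteq\st_M(T')$. By Observation~\ref{obs:local}(1), the injection $\lambda=\pi^{-1}\varphi$ is defined on $\Pub$ and on all terms reached from $V_k$ by $k$-open paths of at most $M$ steps. It commutes with constructors at those of these terms that $K_k$ opens. Write $s\prec t$ if the pair (age, size) of $s$ is lexicographically smaller than that of $t$.

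\emph{Step 1: the knowledge in $T$.} We show by induction on $i$ that the set of opaque elements of $K_i(T)$ is the disjoint union $\Gamma_i:=\Init\cup\lambda(G_i)$. This is clear for $i=0$.

Let $g\in G_i$. If $\gen{\Gamma_i}$ opened $\lambda(g)$, then by~\eqref{eq:ded} the set $K_i(T')=\gen{\Init\cup\varphi(G_i)}$ would open $\varphi(g)$, which it does not. Likewise $\lambda(g)\notin\Init$, by~\eqref{eq:ded} with $G=\emptyset$. So $\gen{\Gamma_i}$ is closed, with opaque elements $\Gamma_i$.

Let $u\in V_i\setminus W_0$ have age $j$. The map $\lambda$ sends the path of Lemma~\ref{lem:typed}(1) to a path from the $j$th input of $T$. All its terms but the last are compound and lie outside $\lambda(G_{j-1})$. Since $T$ is legal,
\begin{equation}\label{eq:untyped}
\lambda(u)\in\gen{\Gamma_{j-1}}=K_{j-1}(T).
\end{equation}

Next, $\lambda(t)\in K_i(T)$ for all $t\in V_i$, by induction on rank. If $t\notin W_0$, use~\eqref{eq:untyped}. Public names and received components are immediate. Otherwise the premises of the last step in the derivation of $t$ lie in $V_i$, and we repeat that step on their images. For a constructor, the premises lie in $V_i$ because $t\in W_0$. For a destructor, the parent $s$ is acquired, so it lies in $V_i\cap W_0\cap\st_N(R)$. The key is a child of $s$, or the argument of an opened child $\pk(u)\in W_0$, so it lies in $V_i$ as well.

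Finally, for all $t\in V_i$,
\begin{equation}\label{eq:order}
\lambda(t)\in\gen{\Init\cup\lambda(\{g\in G_i\mid g=t\text{ or }g\prec t\})}.
\end{equation}
We use induction along $\prec$. If $t\in W_0$, then $t$ is public, or lies in $G_i$, or is opened and has its children in $V_i$ and below $t$. If $t\notin W_0$, use~\eqref{eq:untyped}, noting that the elements of $G_{\age(t)-1}$ lie in $V_i$ and have smaller age than $t$.

So the closed set $\gen{\Gamma_i}$ is contained in $K_i(T)$, and contains the first $i$ outputs of $T$. Hence it equals $K_i(T)$.

\emph{Step 2: a real transcript for $T$.} By Observation~\ref{obs:free}(1), we may write the elements of $K_k$ as terms over $\Init$ and one placeholder for each $g\in G_k$. Let $\mu$ be the substitution that restores the terms $g$. Write the elements of $K(T)$ in the same way, with placeholders for the terms $\lambda(g)$. Let $C_0$ be $V_k\cup\Pub$, written in this form. By Step~1, $\lambda$ is local on $\st_M(C_0)$ in this notation. It sends placeholders to placeholders, and names of $Z$ to names of $Z$.

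We apply Lemma~\ref{lem:copy} to $\mu$, $C_0$, $W$ and $\lambda$, with $\Nm_Z$ in the role of $Y$. The hypothesis on opening holds because $G_k$ is opaque in $K_k$. Condition~\eqref{eq:side} concerns the children in $W$ of opened terms of $V_k$, and it holds at every such term that lies in $W_0$. This is all we need. The proof in Appendix~\ref{app:copy} uses~\eqref{eq:side} at a term only to show that $\pi^+$ commutes with the constructor of that term, and we use locality only on $\st_{N+1}(R)\cup\Pub$, whose compound terms lie in $W_0$.

By Lemma~\ref{lem:typed}, all rebuilt terms lie in $W_0$. So their children lie in $W$, and the rebuilt names are private names of $P$. Equations~\eqref{eq:copy} can be solved by recursion along $\prec$. Indeed, a rebuilt term refers only to its children. Any other $t\in V_k$ refers only to elements $g\prec t$ of $G_k$, by~\eqref{eq:order}. After applying the lemma, we rename $z_a$ to $a$ for each rebuilt name $a$.

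Put $R'=\pi^+(R)=\mu'(T)$. The map $\pi^+$ is local on $\st_{N+1}(R)\cup\Pub$, fixes the names of $P$, and sends names of $Z$ to names of $Z$. So the outputs in $R'$ are the answers of $P$, by Observation~\ref{obs:local}(3). The map $\mu'$ is an isomorphism from $K(T)$ onto a closed set, and it fixes $\Init$. By Observation~\ref{obs:free}(3), it maps each $K_i(T)$ onto $K_i(R')$. So $R'$ is real, and $T$ is plausible.

The last claim of the lemma follows from~\eqref{eq:ded} with $G=\lambda(G_k)$, since $\pi(G)=\varphi(G_k)\subseteq K(T')$.
\end{proof}

\end{document}
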